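# A short proof of the asymptotic formula for additive triples of bijections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhard found the asymptotic number of ways to write a function into a finite abelian group as a sum of three bijections. We give a short, self-contained proof of his theorem in full generality. It uses only orthogonality of characters, the AM–GM inequality, Cauchy's coefficient formula and elementary counting.

## 1. Introduction

Let $G$ be an abelian group of order $n$, let $\sigma=\sum_{x\in G}x$, and write $[n]=\{1,\dots,n\}$.

**Theorem 1** (Eberhard [1, Theorem 1.3]). *Let $f:[n]\to G$ satisfy $\sum_i f(i)=\sigma$, and put $q=n^{-2}\sum_{x\in G}|f^{-1}(x)|^2$. The number of triples of bijections $\pi_1,\pi_2,\pi_3:[n]\to G$ with $\pi_1+\pi_2+\pi_3=f$ is*
$$\bigl(e^{-q/2}+o(1)\bigr)\frac{n!^3}{n^{n-1}}$$
*as $n\to\infty$, uniformly in $G$ and $f$.*

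### Previous work

Eberhard, Manners and Mrazović [2] proved the case where $n$ is odd and $f=0$. Eberhard [1] proved Theorem 1, quoting several estimates from [2]. The three authors later extended it to all finite groups, with a finer expansion when $f$ is trivial [3]. Their theorem on quasirandom Latin squares [4] does not cover abelian groups. Related Fourier estimates appear in cryptography [6, 7].

The proofs in [1] and [3] are the only proofs of Theorem 1 that I know. Both need the following ingredients:

1. Möbius inversion on the partition lattice, for the main term.
2. A nearly sharp $L^2$ bound for sparse characters, proved in [2] by a saddle-point argument.
3. A pointwise bound for sparse characters.
4. An inverse theorem that improves this bound unless a character of order two is repeated very often.
5. A different pointwise bound for dense characters.
6. A separate summation over dense characters, using entropy estimates [1] or generating functions [3].

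The delicate point is that the bounds in items 2 and 3 essentially cancel. Exponential factors therefore matter, and item 4 is needed to obtain any saving.

### What is new

The contribution of this paper is the proof. We sort characters by the number $m$ of nontrivial coordinates and the number $k$ of *distinct* nontrivial coordinates. A single pointwise bound, whose loss does not depend on $n$, serves for sparse and dense characters alike. If $k>m/200$, it saves a factor $\sqrt{k!}$, which beats every exponential in $m$, so a crude $L^2$ bound suffices. If $k\le m/200$, there are so few characters up to rearrangement that we can sum directly.

Thus items 2–6 are replaced by two short lemmas and this dichotomy, and item 1 by a Taylor expansion. There is no inverse theorem, no entropy decomposition, and no special treatment of 2-torsion. No result of the cited papers is assumed.

Several ideas are borrowed. The Fourier setup, the use of $L^2\cdot L^\infty$ estimates and orbit counts, and the role of pairings in the main term come from [1, 2]. Lemma 2 is a cruder form of [2, Theorem 5.1], proved here by the noise-operator trick from the analysis of Boolean functions. Lemma 3 is a specialization of a permanent bound of Aaronson and Hance [5], who build on work of Gurvits. Its AM–GM step also appears in [2, Theorem 4.1], but the loss there is $\binom{n+k}{k}$, which is too large for sparse characters.

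## 2. Setup and two lemmas

Write the dual group $\widehat G$ multiplicatively. For $\chi=(\chi_1,\dots,\chi_n)\in\widehat G^n$ and $g:[n]\to G$, put $\chi(g)=\prod_i\chi_i(g(i))$. The *support* of $\chi$ is $\{i:\chi_i\ne1\}$, and its size is the *weight* $|\chi|$. Let $\pi:[n]\to G$ be a uniformly random bijection, and set
$$a(\chi)=\mathbb E\,\chi(\pi).$$
This is unchanged when the coordinates of $\chi$ are rearranged. By Fourier inversion, the number of triples in Theorem 1 is
$$\frac{n!^3}{n^n}\sum_{\chi\in\widehat G^n}a(\chi)^3\,\overline{\chi(f)}.$$

Multiplying every coordinate of $\chi$ by the same $\psi\in\widehat G$ multiplies the summand by $\psi(3\sigma-\sigma)$. This equals $1$, since $\sigma=-\sigma$. These shifts divide $\widehat G^n$ into classes of size $n$. From each class choose one representative in which $1$ is a most frequent coordinate, and let $X_m$ be the set of representatives of weight $m$. The number of triples is then
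$$\frac{n!^3}{n^{n-1}}\sum_{m\ge0}S_m,\qquad\text{where}\quad S_m=\sum_{\chi\in X_m}a(\chi)^3\,\overline{\chi(f)}.\tag{1}$$
If $m<n/2$, then $X_m$ contains every character of weight $m$, because each other shift of such a character has a nontrivial strict majority value. In particular, $S_0=1$.

**Lemma 2.** *For $1\le m\le n$,*
$$\sum_{|\chi|=m}|a(\chi)|^2\le(4en/m)^{m/2}.$$

*Proof.* Let $\pi'$ be an independent copy of $\pi$, so that $|a(\chi)|^2=\mathbb E\,\chi(\pi-\pi')$. The two bijections agree on a given set of $j$ points with probability $(n-j)!/n!$. For $0<t\le1/2$, orthogonality therefore gives
$$\begin{aligned}
\sum_\chi t^{|\chi|}|a(\chi)|^2
&=\mathbb E\prod_{i=1}^n\bigl(1-t+tn\,\mathbf 1_{\pi(i)=\pi'(i)}\bigr)
=\sum_{j=0}^n(1-t)^{n-j}\frac{(tn)^j}{j!}\\
&\le(1-t)^ne^{tn/(1-t)}\le e^{2t^2n}.
\end{aligned}$$
Keep only the terms of weight $m$, and take $t=\frac12\sqrt{m/n}$. ∎

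Now let $\chi\in X_m$ with $m\ge1$. Let its distinct coordinates be $\psi_0=1,\psi_1,\dots,\psi_k$, with multiplicities $n_0,n_1,\dots,n_k\ge1$. Thus $n_1+\dots+n_k=m$, and $n_0\ge n_j$ for all $j$. The orbit of $\chi$ under rearrangement has size
$$N=\frac{n!}{n_0!\,n_1!\cdots n_k!}.$$

**Lemma 3.** *With this notation, $|a(\chi)|^2\le(em/k)^k/N$.*

*Proof.* Consider the polynomial
$$P(z)=\prod_{x\in G}\ \sum_{j=0}^kz_j\psi_j(x).$$
Its coefficient of $\prod_jz_j^{n_j}$ is the sum of $\prod_x\psi_{c(x)}(x)$ over the $N$ maps $c:G\to\{0,\dots,k\}$ with fibre sizes $n_0,\dots,n_k$. This sum is $Na(\chi)$.

On the torus $|z_j|^2=n_j/n$, AM–GM and orthogonality give
$$|P(z)|^{2/n}\le\frac1n\sum_{x\in G}\Bigl|\sum_jz_j\psi_j(x)\Bigr|^2=\sum_j|z_j|^2=1.$$
Cauchy's estimate now yields $N^2|a(\chi)|^2\le\prod_j(n/n_j)^{n_j}$. With $b(s)=s!\,(e/s)^s$, this reads
$$N|a(\chi)|^2\le\frac{b(n_0)}{b(n)}\prod_{j=1}^kb(n_j).$$
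We have $b(1)=e$ and $b(s+1)/b(s)=e(1+1/s)^{-s}\in[1,1+1/s]$. So $b$ is increasing and $b(s)\le es$. The right side is therefore at most $\prod_{j=1}^k(en_j)$, which is at most $(em/k)^k$ by AM–GM. ∎

## 3. A summable bound for all weights

**Proposition 4.** *There is an absolute constant $C$ such that, for all $m\ge1$,*
$$\sum_{\chi\in X_m}|a(\chi)|^3\le Cm\,2^{-m/4}.$$

*Proof.* Fix $k$ with $1\le k\le m$. Let $T$ be the contribution of the characters with exactly $k$ distinct nontrivial coordinates. It suffices to show that $T\le C2^{-m/4}$.

We use the standard bounds $(u/v)^v\le\binom uv\le(eu/v)^v$, and the fact that $(eu/v)^v$ increases with $v$ for $0<v\le u$. The orbit size of each character under consideration satisfies
$$N=\binom nm\frac{m!}{n_1!\cdots n_k!}\ge\Bigl(\frac nm\Bigr)^mk!,
\qquad
N=\prod_{j=1}^k\binom{n_0+\dots+n_j}{n_j}\ge2^m.\tag{2}$$
The first inequality holds because $k$ blocks of equal symbols can be placed in any order. The second holds because $n_0\ge n_j$, so the $j$th factor is at least $2^{n_j}$.

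*Case 1: $k>m/200$.* Lemma 3 and (2) give
$$|a(\chi)|^2\le\frac{e^m}{N}\le\frac{(em/n)^m}{k!}.\tag{3}$$
Bound one factor of $|a(\chi)|^3$ by (3), and sum the other two by Lemma 2:
$$T\le\frac{(em/n)^{m/2}}{\sqrt{k!}}\,(4en/m)^{m/2}=\frac{(2e)^m}{\sqrt{k!}}.$$
This is $O(2^{-m/4})$, since $\lceil m/200\rceil!$ grows faster than any exponential in $m$.

*Case 2: $k\le m/200$.* Put $L=\max(2,n/m)$, so that $N\ge L^m$ by (2). An orbit is determined by its $k$ nontrivial values and their multiplicities. Hence the number of orbits involved is at most
$$\binom{n-1}{k}\binom{m-1}{k-1}\le(en/k)^{2k}.$$
By Lemma 3, each of them contributes at most
$$N|a(\chi)|^3\le(em/k)^{3k/2}N^{-1/2}\le(en/k)^{2k}L^{-m/2}.$$
Since $200en/m\le2^{10}L\le L^{11}$, we conclude that
$$T\le(en/k)^{4k}L^{-m/2}\le(200en/m)^{m/50}L^{-m/2}\le L^{11m/50-m/2}\le2^{-m/4}.\qquad∎$$

## 4. Fixed weight, and the proof of Theorem 1

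**Proposition 5.** *Fix $m\ge1$. If $m$ is odd, then $S_m=O_m(n^{-1/2})$. If $m=2r$, then*
$$S_m=\frac{(-q/2)^r}{r!}+O_m(n^{-1/2}).$$

*Proof.* All implied constants in this proof depend only on $m$. We may assume $n>4m^2$, so that $X_m$ consists of all characters of weight $m$. Put $r=\lfloor m/2\rfloor$.

Let $\chi\in X_m$ have support $I$. A *pairing* of $\chi$ is a partition of $I$ into pairs $\{i,j\}$ with $\chi_i\chi_j=1$. Let $h(\chi)=O(1)$ be the number of pairings.

For complex numbers $z_i$ of modulus $1$, put $g(x)=\sum_{i\in I}z_i\chi_i(x)$. Then $|g(x)|\le m$ and $\sum_xg(x)=0$. The expansion $\log(1+w)=w-w^2/2+O(|w|^3)$ and orthogonality give, uniformly in $z$,
$$\prod_{x\in G}\Bigl(1+\frac{g(x)}{\sqrt n}\Bigr)
=\exp\Bigl(-\frac12\sum_{\substack{i,j\in I\\ \chi_i\chi_j=1}}z_iz_j\Bigr)+O(n^{-1/2}).$$
Extract the coefficient of $\prod_{i\in I}z_i$ by integrating over the unit torus. On the left it is $n^{-m/2}\,n(n-1)\cdots(n-m+1)\,a(\chi)$, because $\pi|_I$ is a uniformly random injection. In the exponential it is $(-1)^rh(\chi)$, since terms with $i=j$ cannot contribute. Hence
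$$a(\chi)=n^{-m/2}\bigl((-1)^rh(\chi)+O(n^{-1/2})\bigr).\tag{4}$$

By (4) and Lemma 2, the characters with $h(\chi)=0$ contribute
$$O(n^{-(m+1)/2})\sum_{|\chi|=m}|a(\chi)|^2=O(n^{-1/2})$$
to $S_m$. This settles the case of odd $m$.

Now let $m=2r$. There are $O(n^{2r})$ supports, and a pairing leaves $r$ free coordinates. So $O(n^{3r})$ characters have $h\ge1$. Only $O(n^{3r-1})$ have $h\ge2$: the union of two distinct pairings is a graph on $I$ with at most $r-1$ components, and in each component one coordinate determines the rest. Since $h^3=h$ when $h\le1$, cubing (4) gives
$$S_m=(-1)^rn^{-3r}\sum_{|\chi|=m}h(\chi)\,\overline{\chi(f)}+O(n^{-1/2}).\tag{5}$$

For $i,j\in[n]$, put
$$w_{ij}=\sum_{\psi\ne1}\psi\bigl(f(j)-f(i)\bigr)=n\,\mathbf 1_{f(i)=f(j)}-1.$$
Let $M$ range over the sets of $r$ disjoint unordered pairs in $[n]$. Then
$$\sum_{|\chi|=m}h(\chi)\,\overline{\chi(f)}
=\sum_M\prod_{\{i,j\}\in M}w_{ij}
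=\frac1{2^rr!}\Bigl(\sum_{i,j\in[n]}w_{ij}\Bigr)^r+O(n^{3r-1}).$$
For the last step, note that the expanded power has $O(n^{2r-1})$ terms with a repeated index, each of modulus at most $n^r$. Finally, $\sum_{i,j}w_{ij}=qn^3-n^2$ and $0\le q\le1$. Substituting into (5) completes the proof. ∎

*Proof of Theorem 1.* For every fixed integer $R\ge1$, Propositions 4 and 5 give
$$\Bigl|\sum_{m\ge0}S_m-e^{-q/2}\Bigr|\le O_R(n^{-1/2})+C\sum_{m>2R}m\,2^{-m/4}+\sum_{r>R}\frac1{2^rr!}.$$
The right side depends only on $n$ and $R$. Let $n\to\infty$ and then $R\to\infty$, and apply (1). ∎

## 5. Other numbers of summands

The proof of Theorem 1 is complete. The same estimates also give the two companion theorems of [1].

**Corollary 6** ([1, Theorems 1.4 and 1.5]).

(a) *If $d\ge4$ and $\sum_if(i)=d\sigma$, then $\pi_1+\dots+\pi_d=f$ has $(1+O_d(n^{3-d}))\,n!^d/n^{n-1}$ solutions in bijections.*

(b) *Let $\ell<n$, and let $\rho$ be the density of the sum of two independent uniformly random injections $[\ell]\to G$, relative to the uniform probability measure on $G^\ell$. Then $\|\rho-1\|_2=O(\ell/n^{3/2})$.*

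*Proof.* Let $X'=\bigcup_{m\ge1}X_m$. We first check that $a(\chi)=O(1/n)$ on $X'$. For weight $m=1$ we have $a(\chi)=0$. For $2\le m\le n/e^2$, inequality (3), which holds for every $k$, gives $|a(\chi)|^2\le(em/n)^m\le(2e/n)^2$. For $m>n/e^2$, Proposition 4 shows that $a(\chi)$ is exponentially small in $n$. Combining this with Proposition 4,
$$\sum_{\chi\in X'}|a(\chi)|^d=O_d(n^{3-d}).\tag{6}$$

Under the hypothesis of (a), the summand $a(\chi)^d\,\overline{\chi(f)}$ is invariant under shifts. So (1) holds with $d$ in place of $3$, and (6) proves (a).

For (b), Parseval's identity shows that $\|\rho-1\|_2^2$ is the sum of $|a(\chi)|^4$ over the nontrivial $\chi$ supported in $[\ell]$. These characters have $\chi_n=1$, so they lie in distinct nontrivial shift classes. Since $|a|$ is invariant under shifts, (6) bounds the sum by $O(1/n)$. This suffices when $\ell\ge n/2$.

When $\ell<n/2$, symmetry shows that for $2\le m\le\ell$ the characters supported in $[\ell]$ carry a fraction $\binom\ell m/\binom nm\le(\ell/n)^2$ of $\sum_{\chi\in X_m}|a(\chi)|^4$. So (6) bounds the sum by $O(\ell^2/n^3)$. ∎

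We have not optimized the constant in Proposition 4, and we do not address the nonabelian theorem or the finer expansion of [3].
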